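\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{THEOREM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\cP{\mathcal{P}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\fm{\mathfrak{m}}
\newcommand\bb{\mathsf{b}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\im{\operatorname{im}}

\begin{document}

\title[Derived equivalence classes of block algebras]{Derived equivalence classes of block algebras of cyclotomic Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 16E35, 16S37, 16S80}

\begin{abstract}
We classify block algebras of cyclotomic Hecke algebras of level at least two over $\C$ up to derived equivalence, when $q\ne\pm1$ is a root of unity and the cyclotomic parameters are pairwise distinct powers of $q$.
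\end{abstract}

\maketitle

\section{Introduction}

Block algebras of cyclotomic Hecke algebras of type $G(\ell,1,n)$ are labeled by the weights of an integrable module $V(\Lambda)$ in affine type $A$ \cite{LM}. Chuang and Rouquier \cite{CR} proved that the derived category of a block depends only on the orbit of its weight under the affine Weyl group $W$. Their theorem is the first step in Ariki's work on Hecke algebras of classical type, where representation type was determined in \cite{A1} and the tame blocks were classified in \cite{A2}. Ariki, Song and Wang \cite{ASW} extended this to higher levels. In these papers the derived equivalence classes can be described because the algebras are Brauer graph algebras or local algebras. Most blocks are wild, and the last section of \cite{A2} shows that their derived equivalence classes behave differently.

Thus one would like to have a converse to the theorem of Chuang and Rouquier. In level one the defect separates the orbits. In higher levels, Li and Qi \cite{LQ} found blocks of equal defect which are not derived equivalent, and derived equivalent blocks in different orbits. The orbits were parametrized in \cite{LQT}, and the Scopes classes in \cite{CT}. To our knowledge, it has not been decided which orbits are derived equivalent.

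In this paper we decide it over $\C$, when $q\neq\pm1$ and the cyclotomic parameters are distinct powers of $q$. Let $q$ have order $e\ge3$. Each orbit of weights of $V(\Lambda)$ contains a unique dominant weight $\Lambda-\sum_{i\in\Z/e\Z}b_i\alpha_i$. The \textbf{reduced diagram} of a block in this orbit is the full subgraph of the Dynkin diagram on the vertices $i$ with $b_i>0$, where $i$ carries the label $(b_i,\langle h_i,\Lambda\rangle)$. It is either the whole cycle or a disjoint union of paths. In the second case the block is a \textbf{core block}.

\begin{THEOREM}\label{Thm1}
Let $q\in\C$ be a primitive $e$-th root of unity, $e\ge3$. Let $\Lambda$ and $\Lambda'$ each be a sum of at least two pairwise distinct fundamental weights. A block algebra of $H^\Lambda_n(q)$ and a block algebra of $H^{\Lambda'}_{n'}(q)$ are derived equivalent if and only if their reduced diagrams are isomorphic as labeled graphs.
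\end{THEOREM}

In particular, the derived category of a non-core block determines the level, and it determines $\Lambda$ and the orbit up to a simultaneous rotation or reflection of the Dynkin diagram. For Hecke algebras of type $B$ we obtain the following.

\begin{THEOREM}\label{Thm2}
Let $q$ be as above and $Q=-q^s$ with $0<s<e$. If $Q\ne1$, two block algebras of the Hecke algebras $H_n(q,Q)$, $n\ge0$, are derived equivalent if and only if they lie in the same $W$-orbit. If $Q=1$, the same holds up to the automorphism $T_0\mapsto-T_0$.
\end{THEOREM}

The main point of the proof is that the derived category of a single block $B$ remembers how $B$ varies with the Hecke parameters. The center of this deformation is the completion of a graded algebra $\cZ(B)$ over a polynomial ring, which we define in Section 4.

\begin{THEOREM}\label{Thm3}
Let $B$ and $B'$ be block algebras as in Theorem \ref{Thm1}. If they are derived equivalent, then $\cZ(B)$ and $\cZ(B')$ are isomorphic as graded algebras, compatibly with a linear change of the parameters.
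\end{THEOREM}

To prove Theorem \ref{Thm3}, we carry the deformation of $B'$ over to $B$ by Rickard's lifting theorem \cite{Ri}, as Eisele \cite{E} did for $p$-adic lifts. We extend it to a Koszul cover of $B$ and degenerate it to a graded deformation. Graded deformations of a Koszul algebra are controlled by the center of its Koszul dual. This idea is from \cite{BG} and \cite{BLPPW}, and the latter paper also studies the centers of such deformations. Level-rank duality \cite{SVV,RSVV,W} and the recent proof of the center conjecture by Hu, Mathas, Shi and Webster \cite{HMSW} then show that all graded deformations come from the Hecke parameters. In Sections 6 and 7 we recover the reduced diagram from $\cZ(B)$.

We do not treat positive characteristic, where Koszulity is not available. Nor do we treat $q=-1$ or repeated parameters, where the cover is not faithful enough.

\section{Preliminaries}

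All algebras and equivalences are linear over $\C$. We read subscripts of $\alpha_x$, $\Lambda_x$, $h_x$, $b_x$ modulo $e$, and put $\delta=\alpha_1+\cdots+\alpha_e$. Let
\[
\Lambda=\Lambda_{s_1}+\cdots+\Lambda_{s_\ell},\qquad 0\le s_1<\cdots<s_\ell<e,\quad \ell\ge2.
\]
The \textbf{cyclotomic Hecke algebra} $H_n^\Lambda(q)$ is generated by $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B$ and
\[
\textstyle\prod_{j}(T_0-q^{s_j})=0,\qquad (T_i-q)(T_i+1)=0\quad(i\ge1).
\]
By \cite{LM,BK}, its block algebras are the nonzero cyclotomic quiver Hecke algebras $R^\Lambda(\beta)$ with $\beta$ of height $n$. In particular they are graded.

By \cite{CR} we may restrict our attention to $B=R^\Lambda(\beta)$ such that
\[
\mu=\Lambda-\beta\ \text{ is dominant},\qquad \beta=\textstyle\sum_i b_i\alpha_i,
\]
and we do so from now on. We call $M=\min_ib_i$ the \textbf{depth} of $B$, so that core blocks are those of depth zero. The \textbf{defect} is $(\Lambda,\beta)-(\beta,\beta)/2$. We use primes for the data attached to a second block $B'$.

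One implication of Theorem \ref{Thm1} is standard.

\begin{lem}\label{sufficient}
Blocks with isomorphic reduced diagrams are derived equivalent.
\end{lem}
\begin{proof}
Rotations of the cycle are realized by $T_0\mapsto q^cT_0$, and a reflection by $T_0\mapsto T_0^{-1}$, $T_i\mapsto-qT_i^{-1}$. This settles the case $M\ge1$. Let $M=0$. In the quiver Hecke presentation, the crossings of distinct non-adjacent residues are invertible. Hence $B$ is Morita equivalent to the tensor product of the algebras $R^\Lambda(\beta_C)$, where $C$ runs through the connected components of the support of $\beta$ and $\beta_C$ is the restriction of $\beta$ to $C$. Each factor is of finite type $A$ and depends only on the labeled path $C$.
\end{proof}

Define $s_p$ for all $p\in\Z$ by $s_{p+\ell}=s_p+e$. For $p<p'$ put $\alpha[p,p']=\sum_{x=s_p}^{s_{p'}}\alpha_x$.

\begin{lem}\label{shape}
Let $M=0$ and let $C$ be a connected component of the support of $\beta$. Then $C$ contains at least two of the $s_j$. If it contains exactly two, say $s_j$ and $s_{j+1}$, then
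\[
\beta_C=\sum_{t=0}^{a-1}\ \sum_{x=s_j-t}^{s_{j+1}+t}\alpha_x
\]
for some $a\ge1$, and $\beta_C$ has defect $a$.
\end{lem}
\begin{proof}
The number $\sum_{x\in C}\langle h_x,\beta\rangle$ is the sum of the coefficients at the two ends of $C$, so it is at least $2$. By dominance it is at most $\sum_{x\in C}\langle h_x,\Lambda\rangle$. If the latter is $2$, both end coefficients are $1$ and $\langle h_x,\beta\rangle=\langle h_x,\Lambda\rangle$ on $C$. These equations give the stated form.
\end{proof}

Let $\lambda=(\lambda^{(1)},\dots,\lambda^{(\ell)})$ be a multipartition, and put $\lambda^{(p+\ell)}=\lambda^{(p)}$. Its \textbf{abacus} has rows $p\in\Z$, and the beads of row $p$ are at the positions
\[
\bb_p=\{\lambda^{(p)}_a-a+s_p\mid a\ge1\}.
\]
The other positions are gaps. The node $(a,b)$ of $\lambda^{(p)}$ has \textbf{content} $s_p+b-a$ in row $p$, and its residue is the content modulo $e$. The number of nodes of content $x$ in row $p$ is
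\begin{equation}\label{nodes}
\#\{y\in\bb_p\mid y\ge x\}-\max(s_p-x,0)=\#\{y\notin\bb_p\mid y<x\}-\max(x-s_p,0).
\end{equation}
The Specht modules of $B$ are labeled by the set $\cP$ of multipartitions which have $b_i$ nodes of residue $i$ for each $i$. For $p<p'$ put $r_{pp'}(\lambda)=|\bb_p\setminus\bb_{p'}|$.

\begin{lem}\label{beads}
Let $p<p'$ and $p\not\equiv p'\bmod\ell$. There is $\lambda\in\cP$ with $r_{pp'}(\lambda)>0$ if and only if $\alpha[p,p']\le\beta$.
\end{lem}
\begin{proof}
Let $y\in\bb_p\setminus\bb_{p'}$. By \eqref{nodes}, row $p$ has nodes of all contents in $[s_p,y]$, and row $p'$ has nodes of all contents in $[y+1,s_{p'}]$. Hence $\alpha[p,p']\le\beta$.

Conversely, replace $s_p,s_{p'}$ by $s_p-1,s_{p'}+1$, and let $\Lambda^*$ be the resulting highest weight. Then $\Lambda^*-(\beta-\alpha[p,p'])$ agrees with $\mu$ on the coroots. It is therefore dominant, and it is a weight of $V(\Lambda^*)$ by \cite[Prop.12.5]{K}. Take a multipartition of this weight for the new charges. Some position is a bead in row $p'$ and a gap in row $p$. Move this bead to row $p$. By \eqref{nodes} the result lies in $\cP$, and it has $r_{pp'}>0$.
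\end{proof}

Put $J=\{j\in\Z/\ell\Z\mid \alpha[j,j+1]\le\beta\}$. If $M\ge1$ then $J=\Z/\ell\Z$. If $\beta\ne0$, then Lemma \ref{shape} gives $J\neq\emptyset$, and Lemma \ref{beads} shows that $B$ has more than one Specht module. So $B$ is simple exactly when $\beta=0$, and we assume $\beta,\beta'\ne0$ in the rest of the paper.

\section{Koszul covers}

We collect the results from the literature on which the proof rests.

\begin{thm}[\cite{HMSW}]\label{center}
The center of a cyclotomic Hecke algebra over $\C$ with $q\ne1$ consists of the symmetric polynomials in the Jucys--Murphy elements.
\end{thm}

No distinctness of parameters is required here. In the quiver Hecke presentation \cite{BK}, the theorem says that the center of a block is generated by the power sums of the dots of each residue. The $r$-th power sum has degree $2r$. So the center is evenly graded, and its degree two part has dimension at most the number of residues which occur.

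Let $\lambda\in\cP$. Slide all beads along their columns, in the direction of increasing $p$, as far as possible. Let $m_j$ be the number of beads which pass from row $j$ to row $j+1$. The vector $(m_j)_{j\in\Z/\ell\Z}$ counts by residue the nodes of the level-rank dual of $\lambda$. It is the moving vector of \cite{LQ,LQT}.

\begin{thm}\label{cover}
There is a $B$-module $Y$ which is a generator, such that $S=\End_B(Y)$ is basic and has the following properties.
\begin{itemize}
\item[(1)] $\Ext^1_B(Y,Y)=\Ext^2_B(Y,Y)=0$.
\item[(2)] $S$ has a Koszul grading for which the natural isomorphism $Z(S)\simeq Z(B)$ is graded.
\item[(3)] The center of the Koszul dual $S^!$ is isomorphic, as a graded algebra, to the center of a block of a cyclotomic Hecke algebra of level $e$ and quantum characteristic $\ell$. Up to relabeling the residues, the multipartitions in that block have $m_j$ nodes of residue $j$.
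\end{itemize}
\end{thm}

Here $S$ is the basic algebra of the block of category $\mathcal O$ which covers $B$, for the rational Cherednik algebra attached to the charges $s_1,\dots,s_\ell$. The module $Y$ is the image of a projective generator under the KZ functor. This functor is fully faithful on projectives, so it identifies the centers \cite{GGOR}. Koszulity and the description of $S^!$ by level-rank duality are proved in \cite{SVV,RSVV}. Webster \cite[\S6]{W} gives the graded form of these results, in which $S$ and $S^!$ are graded Morita equivalent to weighted quiver Hecke algebras. This yields (2) and (3).

For (1), our hypotheses say that $q\ne-1$ and that the $q^{s_j}$ are distinct. So the KZ functor is fully faithful on standardly filtered modules \cite[Thm.5.3]{Ro}, and the characteristic tilting module has dominant dimension at least $2$. The algebra $S$ has a simple preserving duality \cite{W}, so its dominant dimension is twice that of the tilting module \cite[Thm.4.3]{FK}. By M\"uller's theorem \cite{Mu}, dominant dimension at least $4$ is the statement (1).

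\begin{cor}\label{bound}
We have $\dim Z(S^!)_2\le|J|$.
\end{cor}
\begin{proof}
If $j\notin J$, there is $x\in[s_j,s_{j+1}]$ with $b_x=0$. By \eqref{nodes}, the rows $p\le j$ have no bead at positions $\ge x$, and the rows $p>j$ have no gap at positions $<x$. Thus $m_j=0$. Now apply Theorems \ref{center} and \ref{cover}(3).
\end{proof}

\section{The deformed center}

\subsection{}
Let $V$ be the vector space with basis $\gamma_j$, $j\in J$. Put $\gamma_j=0$ for $j\notin J$, and read the subscripts of the $\gamma_j$ modulo $\ell$. Define elements of $V$ by
\[
\omega=\gamma_1+\cdots+\gamma_\ell,\qquad u_1=0,\quad u_p-u_{p+1}=\gamma_p,\qquad \gamma_{pp'}=u_p-u_{p'}.
\]
Let $R$ be the symmetric algebra of $V$, with $V$ in degree $2$. Let $\hat R$ be its completion at the origin, with maximal ideal $\fm$. The \textbf{value} of a node of content $x$ in row $p$ is $u_p+x\omega/e$. It is unchanged when $p$ is replaced by $p+\ell$.

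\begin{defn}
For $i\in\Z/e\Z$ and $r\ge1$, let $z_{i,r}(\lambda)$ be the sum of the $r$-th powers of the values of the nodes of $\lambda$ of residue $i$. The \textbf{deformed center} $\cZ=\cZ(B)$ is the graded $R$-subalgebra of $\prod_{\lambda\in\cP}R$ generated by the $z_{i,r}$.
\end{defn}

Consider the cyclotomic Hecke algebra over $\hat R$ with parameters $q\exp(\omega/e)$ and $q^{s_j}\exp(u_j+s_j\omega/e)$. Let $\hat B$ be its block which lifts $B$.

\begin{lem}\label{deformed}
The central characters identify $Z(\hat B)$ with the completion of $\cZ$. The map $Z(\hat B)\to Z(B)$ is surjective, it sends $\cZ_{2r}$ into $Z(B)_{\ge2r}$, and $\dim Z(B)=|\cP|$.
\end{lem}
\begin{proof}
A node of residue $i$ and value $v$ contributes the eigenvalue $q^i\exp(v)$ of a Jucys--Murphy element. We claim that the pairs $(i,v)$ determine $\lambda\in\cP$. If $M\ge1$, then $u_2,\dots,u_\ell,\omega$ are linearly independent, so $v$ determines the component and the content of the node. If $M=0$, lift each connected component $C$ of the support of $\beta$ to an interval of $\Z$. The nodes with residues in $C$ lie in the rows $p$ with $s_p\in C$ and have contents in $C$. The $u_p$ for these rows are distinct, so the claim holds again. Thus the Specht modules have distinct central characters, and $\hat B$ is split semisimple over the fraction field.

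By Theorem \ref{center}, a basis of $Z(B)$ lifts to symmetric polynomials. These span a direct summand of the $\hat R$-module $\hat B$. Since the rank of $Z(\hat B)$ is at most $\dim Z(B)$, they form a basis of $Z(\hat B)$.

Symmetric polynomials in the eigenvalues are power series in the $z_{i,r}$. Conversely, $z_{i,r}$ is a limit of elements $\sum_af(L_a)$, where the $L_a$ are the Jucys--Murphy elements and the polynomial $f(t)$ approximates $(\log q^{-i}t)^r$ near $q^i$ and $0$ near the other powers of $q$. The image of $z_{i,r}$ in $B$ is a power series of order at least $r$ in the dots.
\end{proof}

\subsection{}
For $0\ne\gamma\in V$, say that $\lambda$ and $\nu$ are in the same \textbf{$\gamma$-class} if $z(\lambda)\equiv z(\nu)\bmod\gamma$ for all $z\in\cZ$. We call $\gamma$, taken up to a scalar, a \textbf{wall} if some $\gamma$-class has more than one element. We also use the degree two part of $\cZ$, in the form
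\[
\chi_\lambda=\sum_i\alpha_i\otimes z_{i,1}(\lambda).
\]
Let $U$ be the smallest subspace of $\bigoplus_i\C\alpha_i$ such that $U\otimes V$ contains all the differences $\chi_\lambda-\chi_\nu$. It is the dual space of $\cZ_2/V$.

Define $\epsilon_y$ for $y\in\Z$ by $\epsilon_0=0$ and $\epsilon_y-\epsilon_{y-1}=\alpha_y$. Let $w_j(\lambda)$ be the $e$-weight of $\lambda^{(j)}$, and $w(\lambda)=\sum_{j=1}^\ell w_j(\lambda)$. Let $k(w)$ be the number of $e$-tuples of partitions of total size $w$.

\begin{lem}\label{walls}
The walls are the $\gamma_{pp'}$ with $p<p'$, $p\not\equiv p'\bmod \ell$ and $\alpha[p,p']\le\beta$, together with $\omega$ if $M\ge1$. Their classes are as follows.
\begin{itemize}
\item[(1)] The $\gamma_{pp'}$-class of $\lambda$ is obtained by exchanging beads between rows $p$ and $p'$ within their columns. It has $\binom{N+2r}{r}$ elements, where $N=s_{p'}-s_p$ and $r=r_{pp'}(\lambda)$. Exchanging the beads in two columns $y,y'$ changes $\chi_\lambda$ by $\pm(\epsilon_y-\epsilon_{y'})\otimes\gamma_{pp'}$.
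\item[(2)] If $M\ge1$, the $\omega$-class of $\lambda$ is obtained by keeping the $e$-core and the $e$-weight of each component. It has $\prod_jk(w_j(\lambda))$ elements. Moving a bead of row $p$ from $y-e$ to $y$ adds $\delta\otimes u_p+(\epsilon_y+\epsilon)\otimes\omega$ to $\chi_\lambda$, where $\epsilon$ does not depend on $p$ or $y$.
\end{itemize}
\end{lem}
\begin{proof}
Two multipartitions are in the same $\gamma$-class if and only if their multisets of pairs (residue, value) agree modulo $\gamma$. Two nodes of equal residue have equal content in suitable rows $p,p'$, and then their values differ by $\gamma_{pp'}$.

Let $M\ge1$. Modulo $\omega$, the values record exactly the components of the nodes, which gives the classes in (2). Modulo $\gamma_{pp'}$, with $p\not\equiv p'$, exactly the rows $p$ and $p'$ and their translates are merged, and \eqref{nodes} gives the classes in (1). For $M=0$ the same argument applies to the rows which belong to one component of the support. Lemma \ref{beads} tells which $\gamma_{pp'}$ have a nontrivial class. If $M\ge1$, then $\mu+\delta$ is a weight, so some $\lambda\in\cP$ has $w(\lambda)\ge1$.

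Finally, moving a bead of row $p$ from $x-1$ to $x$ adds $\alpha_x\otimes(u_p+x\omega/e)$ to $\chi_\lambda$. Summing these terms gives the two formulas.
\end{proof}

Every $\gamma_j$ with $j\in J$ is a wall. So part (1) implies
\begin{equation}\label{span}
\text{the elements $z(\lambda)-z(\nu)$, for $z\in\cZ_2$ and $\lambda,\nu\in\cP$, span $V$.}
\end{equation}
If $M\ge1$, then moving one $e$-hook between runners and between components shows that $\dim U=e$. If $M=0$, then $U$ lies in the span of the support of $\beta$, so $\dim U<e$.

\begin{lem}\label{schur}
Let $M\ge1$. The elements of $\cZ$ which vanish outside $\lambda$ are those whose $\lambda$-coordinate is a multiple of
\[
c_\lambda=\omega^{w(\lambda)}\prod\gamma_{pp'}^{\,r_{pp'}(\lambda)}.
\]
Here the product is over $p<p'$ with $1\le p\le\ell$ and $p\not\equiv p'\bmod\ell$. The number of linear factors of $c_\lambda$ is the defect of $B$.
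\end{lem}
\begin{proof}
The algebra $\hat B$ is symmetric \cite{MM}. Hence a multiple of the primitive central idempotent of $\lambda$ lies in $\hat B$ if and only if the scalar is divisible by the Schur element of $\lambda$. Chlouveraki and Jacon \cite{CJ} showed that the order of vanishing of the Schur element at a specialization is the defect of $\lambda$ for that specialization. Along $\omega$ this is $w(\lambda)$, and along $\gamma_{pp'}$ it is $r_{pp'}(\lambda)$. So the Schur element is $c_\lambda$ times a unit.
\end{proof}

We call the multiplicity of a wall $\gamma$ in $c_\lambda$ the \textbf{order} of the $\gamma$-class of $\lambda$.

\section{Deformations of a block algebra}

In this section we prove Theorem \ref{Thm3}. We fix $B$, $Y$ and $S$, and for the moment allow $V$ to be any finite dimensional space.

\begin{defn}
An \textbf{admissible deformation} of $B$ is an $\hat R$-algebra $\hat A$, free of finite rank, with $\hat A/\fm\hat A\simeq B$, which satisfies the following.
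\begin{itemize}
\item[(a)] The map $Z(\hat A)\to Z(B)$ is surjective.
\item[(b)] $Z(\hat A)$ is the completion of a graded $R$-subalgebra $\cA$ of a finite product of copies of $R$.
\item[(c)] The differences between coordinates of elements of $\cA_2$ span $V$.
\end{itemize}
\end{defn}

Write $S=T/(\mathcal N)$, where $T$ is the path algebra of the quiver of $S$ and $\mathcal N\subseteq T_2$. An element of $Z(S^!)_2$ is in particular an $S_0$-bimodule map $\mathcal N\to S_0$. So a linear map $\kappa:Z(S^!)_2^*\to V$ gives a map $c_\kappa:\mathcal N\to V\otimes S_0$, and we define the graded algebra
\[
S_\kappa=(R\otimes T)/(f-c_\kappa(f)\mid f\in\mathcal N).
\]

\begin{prop}\label{degeneration}
For an admissible deformation, there are a surjective linear map $\kappa:Z(S^!)_2^*\to V$ and a homomorphism of graded $R$-algebras $\rho:Z(S_\kappa)\to\cA$ with the following properties.
\begin{itemize}
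\item[(1)] $Z(S_\kappa)$ is free over $R$, and its reduction modulo $V$ is $Z(S)$.
\item[(2)] If $z\in\cA_{2r}$ maps into $Z(B)_{\ge2r}$, then $z\in\im\rho+V\cA$.
\item[(3)] If $Z(S_\kappa)$ is reduced, then $\rho$ is an isomorphism.
\end{itemize}
\end{prop}
\begin{proof}
Since $\Ext^2_B(Y,Y)=0$, the module $Y$ lifts to an $\hat A$-module $\hat Y$ which is free over $\hat R$. Since $\Ext^1_B(Y,Y)=0$, the algebra $\hat S=\End_{\hat A}(\hat Y)$ is free over $\hat R$ with reduction $S$. The module $\hat Y$ is a generator, so $\hat Z=Z(\hat S)$ is equal to $Z(\hat A)$.

\smallskip
\emph{The associated graded algebra.} Lift the vertices and arrows of $S$ to $\hat S$. Let $F^j$ be the $\hat R$-span of the products of $\fm^a$ with paths of length at least $j-2a$, for $a\ge0$. Choose a basis of $S$ consisting of paths. It is an $\hat R$-basis of $\hat S$. Define $G^j\subseteq F^j$ in the same way, using only these paths.

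The relations of $S$ are quadratic and map into $\fm\hat S$. Hence a path of length $j$ lies in $G^j+\fm F^{j-2}$, and $F^j\subseteq G^j+\fm F^{j-2}$. Induction on $j$ gives $F^j=G^j$. So $\bar S=\bigoplus_jF^j/F^{j+1}$ is free over $R$ with reduction $S$.

In $\bar S$, each $f\in\mathcal N$ equals an element $c(f)$ of $V\otimes S_0$. These are defining relations for $\bar S$, because the algebra which they define is spanned over $R$ by the chosen paths. Freeness in degree $3$ shows that $c\otimes1$ and $1\otimes c$ agree on $\mathcal NT_1\cap T_1\mathcal N$. This says that $c$, viewed in $V\otimes S^!_2$, commutes with $S^!_1$. Thus $c=c_\kappa$ and $\bar S=S_\kappa$ for some $\kappa$.

\smallskip
\emph{The center.} We show by induction on $j$ that every $z\in Z(S)_j$ has a lift in $\hat Z\cap F^j$. Suppose that such lifts $\hat z_i$ have been chosen for a homogeneous basis of $Z(S)_{<j}$.

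The lowest order term of a central element of $\bar S$, for the $V$-adic filtration, has its coefficients in $Z(S)$. By successive subtraction, every homogeneous central element of $\bar S$ of degree less than $j$ is therefore an $R$-combination of the symbols of the $\hat z_i$.

Now take any lift $\hat z\in\hat Z$ of $z$, using (a). If $\hat z\notin F^j$, its symbol is central of degree less than $j$ and vanishes modulo $V$. So we may subtract an $\fm$-combination of the $\hat z_i$ and obtain a lift which lies deeper in the filtration. Repeating this completes the induction. It follows that $Z(\bar S)$ is the associated graded algebra of $\hat Z$, and that (1) holds.

\smallskip
\emph{The map $\rho$.} Let $z\in\hat Z\cap F^{2r}$. Its coordinates are the roots of the characteristic polynomial of multiplication by $z$ on $\hat S$. Computing in the basis of paths, we see that the $i$-th coefficient of this polynomial lies in $\fm^{ir}$. Its leading term of that order is the $i$-th coefficient for the class of $z$ in $\bar S_{2r}$.

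The $\fm$-adic order is a valuation, so all coordinates of $z$ lie in $\fm^r$. Taking their terms of order $r$ defines $\rho$, and the coordinates of $\rho(\bar z)$ are the eigenvalues of $\bar z$ on $\bar S$. If $Z(\bar S)$ is reduced, a nonzero symbol has a nonzero eigenvalue. Then the two filtrations of $\hat Z$ coincide, which proves (3).

For (2), choose $\hat z\in\hat Z\cap F^{2r}$ with the same image in $Z(S)$ as $z$. Then $\hat z-z\in\fm\hat Z$, and we take the components of degree $2r$.

\smallskip
\emph{Surjectivity of $\kappa$.} The algebra $Z(B)$ is local and evenly graded, so $\cA_0=\C$ and $\cA_2$ maps into $Z(B)_{\ge2}$. By (2), $\rho$ is surjective in degree $2$. Let $R_0=R/(\im\kappa)$. Then $S_\kappa\otimes_RR_0=S\otimes R_0$, and (1) gives $Z(S_\kappa)\otimes_RR_0=Z(S)\otimes R_0$. This algebra has only one $R_0$-algebra homomorphism to $R_0$. So all coordinates of $\rho$ agree modulo $\im\kappa$, and (c) gives $\im\kappa=V$.
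\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
By Lemma \ref{deformed} and \eqref{span}, $\hat B$ is an admissible deformation of $B$. Let $\kappa$ and $\rho$ be given by Proposition \ref{degeneration}. By Corollary \ref{bound}, $\kappa:Z(S^!)_2^*\to V$ is bijective. By Lemma \ref{deformed}, property (2) and Nakayama's lemma, $\rho$ is surjective. Its source is free of rank $|\cP|$ and its target has rank $|\cP|$. Hence $Z(S_\kappa)\simeq\cZ(B)$, and this algebra is reduced.

Suppose that $B'$ is derived equivalent to $B$. Then $B$ is the endomorphism algebra of a tilting complex over $B'$. By \cite{Ri}, this complex lifts to a tilting complex over $\hat B'$, whose endomorphism algebra $\hat A$ is free over $\hat R'$ with reduction $B$. The action of central elements on the complexes gives isomorphisms $Z(\hat B')\simeq Z(\hat A)$ and $Z(B')\simeq Z(B)$, compatible with reduction. So $\hat A$ is an admissible deformation of $B$, with $\cA=\cZ(B')$.

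Proposition \ref{degeneration} now gives a surjection $\kappa':Z(S^!)_2^*\to V'$, so $\dim V'\le\dim V$. Exchanging $B$ and $B'$ gives equality, so $\kappa'$ is bijective. Put $\psi=\kappa'\kappa^{-1}$. Then $S_{\kappa'}$ is obtained from $S_\kappa$ by the change of variables $\psi$. Its center is reduced, and property (3) gives
\[
\cZ(B')\simeq Z(S_{\kappa'})\simeq Z(S_\kappa)\simeq\cZ(B).\qedhere
\]
\end{proof}

The $R$-algebra homomorphisms $\cZ\to R$ are the coordinates. Hence Theorem \ref{Thm3} has the following consequence.

\begin{cor}\label{data}
If $B$ and $B'$ are derived equivalent, there are a bijection $\theta:\cP\to\cP'$ and linear isomorphisms $\phi:U\to U'$ and $\psi:V\to V'$ such that
\[
\chi'_{\theta\lambda}-\chi'_{\theta\nu}=(\phi\otimes\psi)(\chi_\lambda-\chi_\nu)\qquad(\lambda,\nu\in\cP).
\]
The map $\psi$ sends walls bijectively to walls, and $\theta$ sends $\gamma$-classes to $\psi(\gamma)$-classes. Either both blocks are core blocks or neither is. In the latter case $\ell=\ell'$, the defects are equal, and $\theta$ preserves the orders of classes.
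\end{cor}

We fix such $\theta,\phi,\psi$ in the next two sections.

\section{Core blocks}

\begin{prop}\label{core}
Derived equivalent core blocks have isomorphic reduced diagrams.
\end{prop}
\begin{proof}
The set $\cP$ is the product of sets $\cP_C$, one for each connected component $C$ of the support of $\beta$. Correspondingly $V=\bigoplus V_C$. The walls in $V_C$ are all the $u_p-u_{p'}$ with $s_p,s_{p'}\in C$, and they form an irreducible root system of type $A$. So $\psi$ matches the summands $V_C$ with the summands $V'_{C'}$. The points $\chi_\lambda$ in a coset of $U\otimes V_C$ form a copy of $\cP_C$. We may thus assume that both supports are connected.

After a rotation the support of $\beta$ is $[1,a-1]$. Restrict the abacus to the rows $p$ with $s_p\in[1,a-1]$ and to the columns $0,\dots,a-1$. This identifies $\cP$ with the set of matrices $(A_{py})$ with entries $0,1$, row sums $s_p$, and certain column sums $c_0\ge\cdots\ge c_{a-1}$. Up to a constant,
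\[
\chi_\lambda=\sum_{p,y}A_{py}\,\epsilon_y\otimes u_p.
\]
By \eqref{nodes}, $b_x=\sum_{y\ge x}c_y-\sum_p\max(s_p-x,0)$. So the row and column sums determine the reduced diagram. Moreover, all the Gale--Ryser inequalities for the existence of such a matrix are strict. This has two consequences.

First, let $y<y'$. The inequalities still hold if we add $1$ to $c_y$ and subtract $1$ from $c_{y'}$. A matrix with these column sums has at least two rows with entries $(1,0)$ in the columns $y,y'$. Changing either of them to $(0,1)$ gives two elements of $\cP$ which differ by an exchange in the columns $y,y'$.

Secondly, no entry is constant on $\cP$. Indeed, let $\bar c$ be the constant vector with the same total as $c=(c_y)$. For small $t>0$, there is a real matrix with entries in $[0,1]$, row sums $s_p$ and column sums $c+t(c-\bar c)$. A convex combination of it with the matrix $(s_p/a)_{p,y}$ has column sums $c$ and all entries in $(0,1)$. The polytope of real matrices with entries in $[0,1]$ and the given sums has integral vertices, and the claim follows.

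By Lemma \ref{walls}(1), the points $\chi_\lambda$ of a class are the vertices of a hypersimplex. Its edges have the form $(\epsilon_y-\epsilon_{y'})\otimes(u_p-u_{p'})$, and we have just seen that every pair $y,y'$ occurs for some class. Therefore $\phi$, like $\psi$, induces a bijection between the root lines of two root systems of type $A$. Each is then a scalar multiple of a map given by a permutation of the columns, or of the rows. Since edges go to edges, the product of the two scalars is $\pm1$.

So, after permuting rows and columns and possibly replacing $(A_{py})$ by $(1-A_{py})$, the set of matrices $\cP'$ is a translate of $\cP$. As no entry is constant, the translation is zero. Thus the row and column sums agree, up to permutation and complementation. Complementation reverses the labeled path.
\end{proof}

\section{Non-core blocks}

Now let $M,M'\ge1$, so that $\ell=\ell'$.

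\subsection{}
We first consider the possibility that $\psi$ moves the wall $\omega$.

\begin{lem}\label{exotic}
If $\psi(\omega)\notin\C\omega$, then $B$ and $B'$ have isomorphic reduced diagrams.
\end{lem}
\begin{proof}
Here $\psi(\omega)$ is proportional to a wall $\gamma=\gamma_{pp'}$ of $B'$. Put $N=s'_{p'}-s'_p$. All $\gamma$-classes of order $r$ have $\binom{N+2r}{r}$ elements.

The weight $\mu+M\delta$ is a weight of $V(\Lambda)$ and $\mu+(M+1)\delta$ is not. So $M$ is the maximum of $w(\lambda)$ on $\cP$, and we may distribute $M$ hooks of length $e$ freely among the components. If $M\ge2$, there are thus $\omega$-classes of order $M$ with $k(M)$ and with $e\,k(M-1)$ elements.

We compare these numbers. Removing the last node of the first nonempty partition maps $e$-tuples of size $M$ to $e$-tuples of size $M-1$. Let $n_i$ count the latter tuples whose first nonempty partition is the $i$-th. Each of them has at most $i+1$ preimages, so
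\[
e\,k(M-1)-k(M)\ge(e-2)n_1-n_e.
\]
This is positive unless $(e,M)=(3,2)$. In that case both classes have $9$ elements, and $9\neq\binom{N+4}{2}$. Hence $M=1$, and by symmetry $M'=1$. An $\omega$-class of order one has $e$ elements, so $N=e-2$ and $p'-p<\ell$.

For both blocks, all $\gamma_{ab}$ with $0<b-a<\ell$ are walls. So in $V$ exactly $\binom\ell2$ planes are spanned by $\omega$ and another wall, and each contains at least three walls. The same must hold for $\gamma$ in $V'$. If $\ell\ge4$, take a wall $\gamma_{ab}$ with $a,b\not\equiv p,p'\bmod\ell$. The plane spanned by $\gamma$ and $\gamma_{ab}$ contains no third wall, a contradiction.

Let $\ell=3$. If $p'-p=2$, say $\gamma=\gamma_1+\gamma_2$, then $\gamma_1$, $\gamma_3$, $\gamma_3+\gamma_1$, $\gamma_3+\gamma_2$ give four planes. Hence $p'=p+1$, say $\gamma=\gamma_3$, and after a rotation $\Lambda'=\Lambda_{-1}+\Lambda_0+\Lambda_1$. The walls $\gamma_1,\gamma_2,\gamma_1+\gamma_2$ already give three planes, so neither $\gamma_1+\omega$ nor $\gamma_2+\omega$ is a wall. By Lemma \ref{walls}, the support of $\beta'-\delta$ contains neither $\{-1,0\}$ nor $\{0,1\}$. Lemma \ref{shape}, applied to $\beta'-\delta$, shows that $\beta'$ is $\delta$ or $2\delta-\alpha_0$. The same holds for $B$. The two possibilities have defects $3$ and $4$, so the diagrams are isomorphic.

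Let $\ell=2$. After rotations, $\Lambda=\Lambda'=\Lambda_0+\Lambda_2$. By Lemma \ref{shape}, $\beta-\delta$ is zero or has the form given there, for some $j$ and $a$. The defect of $B$ is $2$ or $2+a$, respectively. It remains to recover $s_{j+1}-s_j$ in the second case. The block $B$ then has the wall $\gamma_j+\omega$, with $N=s_{j+1}-s_j+e$. The orders and sizes of its classes show that its image under $\psi$ is not the wall $\omega$, and that the image has the same $N$. Since $e<N<2e$, the image is a wall $\gamma_{j'}+\omega$ with $s'_{j'+1}-s'_{j'}=s_{j+1}-s_j$. By Lemma \ref{walls}, the support of $\beta'-\delta$ contains $[s'_{j'},s'_{j'+1}]$. So the diagrams are isomorphic.
\end{proof}

\subsection{}
From now on $\psi(\omega)\in\C\omega$. After rescaling $\phi$ and $\psi$ inversely, we may assume $\psi(\omega)=\omega$. Then $\theta$ preserves $w$, and $M=M'$. A bar denotes reduction modulo $\delta$ or modulo $\omega$, and also the classical part of a weight. Let $\bar Q$ be the root lattice of type $A_{e-1}$.

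For $\lambda\in\cP$, let $\beta_j$ be the sum of the $\alpha_i$ over the residues of the nodes of $\lambda^{(j)}$, and put $n_j=\bar\Lambda_{s_j}-\bar\beta_j$. The vector $n_j$ encodes the $e$-core of $\lambda^{(j)}$. Modulo $\omega$ we have
\[
\chi_\lambda\equiv\textstyle\sum_j\beta_j\otimes\bar u_j.
\]
So reducing modulo $\omega$ gives exactly the $\omega$-class, and reducing further modulo $\delta$ gives exactly $n=(n_1,\dots,n_\ell)$.

We have $2w_j=|\Lambda_{s_j}|^2-|\Lambda_{s_j}-\beta_j|^2$ and $\sum\beta_j=\beta$. Therefore
\begin{equation}\label{quadratic}
w(\lambda)=w(n):=\text{constant}-\tfrac12\textstyle\sum_j|n_j|^2.
\end{equation}
The tuples $n$ which occur are those with $n_j\in\bar\Lambda_{s_j}+\bar Q$, $\sum n_j=\bar\mu$ and $w(n)\ge0$. For each of them, every $(w_1,\dots,w_\ell)$ with sum $w(n)$ occurs. Fix $n^0$ with $w(n^0)=M$.

\begin{lem}\label{lattice}
The differences of the tuples $n$ which occur generate the lattice of all elements of $\bar Q^\ell$ with sum zero.
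\end{lem}
\begin{proof}
For $j\ne j'$, the vector $v=n^0_j-n^0_{j'}$ is nonzero, because $s_j\not\equiv s_{j'}\bmod e$. Let $\alpha$ be a root with $(\alpha,v)<0$. Adding $\alpha$ to $n^0_j$ and subtracting it from $n^0_{j'}$ gives a tuple with $w=M-2-(\alpha,v)\ge0$. The roots which are not orthogonal to $v$ generate $\bar Q$.
\end{proof}

\begin{lem}\label{delta}
We have $\phi(\delta)\in\C\delta$.
\end{lem}
\begin{proof}
Let $M\ge2$. Consider the three $\omega$-classes over $n^0$ with $(w_1,w_2)=(M,0)$, $(M-1,1)$, $(M-2,2)$. Modulo $\omega$ they are equally spaced along $\delta\otimes\bar\gamma_1$. Their images under $\theta$ are equally spaced and have the same order. The function \eqref{quadratic} is strictly concave, so the images have the same tuple $n'$. Hence $\phi(\delta)\in\C\delta$.

Let $M=1$. For $j=1,2$, consider the $\omega$-class over $n^0$ with $w_j=1$. Let $Y_j$ be the set of first gaps on the $e$ runners of the core in row $j$. By Lemma \ref{walls}(2), the class is a translate of $\{\epsilon_y\mid y\in Y_j\}\otimes\omega$. Modulo $\delta$, all classes of order one are therefore translates of one set of $e$ points, and the same is true for $B'$. So the two sets $\{\epsilon_y\mid y\in Y_j\}$ are translates of each other modulo $v=\phi^{-1}(\delta)$.

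Thus there is a bijection $\pi:Y_1\to Y_2$ such that the vectors $\epsilon_{\pi y}-\epsilon_y$ lie on an affine line $L$ of direction $v$. Their barycenter is $\frac{s_2-s_1}{e}\delta$, and it lies on $L$.

Suppose that $v\notin\C\delta$. Then $L$ maps injectively onto a line through the origin of $\bar U$. This line contains at most one pair of opposite roots, so $\pi$ moves at most two residues. As $e\ge3$, one of the vectors $\epsilon_{\pi y}-\epsilon_y$ lies in $\Z\delta$. By injectivity it equals the barycenter. This contradicts $0<s_2-s_1<e$.
\end{proof}

\begin{prop}\label{noncore}
Derived equivalent non-core blocks have isomorphic reduced diagrams.
\end{prop}
\begin{proof}
By Lemmas \ref{exotic} and \ref{delta}, we may assume that $\psi(\omega)=\omega$ and $\phi(\delta)=c\delta$ for a scalar $c$.

Modulo $\delta$, an $\omega$-class of order $M$ is a translate of the set of all sums of $M$ of the vectors $\bar\epsilon_0,\dots,\bar\epsilon_{e-1}$, with repetitions allowed. Its convex hull is a simplex. Hence $\bar\phi$ is an element $\sigma$ of the finite Weyl group.

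Likewise, modulo $\omega$, the classes over $n^0$ form a translate of the set of points $\delta\otimes\sum w_j\bar u_j$ with $\sum w_j=M$. Hence $c\bar\psi$ is given by a permutation of the $\bar u_j$. We renumber the components of $B'$ accordingly. Then there are vectors $v_j$ such that
\[
n'_j(\theta\lambda)=c^{-1}\sigma\,n_j(\lambda)+v_j\qquad(\lambda\in\cP).
\]
By Lemma \ref{lattice}, $c=\pm1$.

Since $\theta$ preserves $w$, formula \eqref{quadratic} shows that $\sum_j(\sigma n_j(\lambda),v_j)$ does not depend on $\lambda$. By Lemma \ref{lattice} again, all the $v_j$ are equal to one classical weight $v$.

The affine map $x\mapsto\pm\sigma x+v$ is the action on level one weights of an element $gf$, where $g\in W$ and $f$ is a rotation or reflection of the Dynkin diagram. The classes of the $n_j$ modulo $\bar Q$ show that $\Lambda'=f\Lambda$. Summing over $j$ shows that $\mu'$ and $gf\mu$ agree on the coroots. As $\mu'$ and $f\mu$ are dominant, they agree on the coroots as well. So $\beta'-f\beta\in\Z\delta$, and $M=M'$ gives $\beta'=f\beta$.
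\end{proof}

Theorem \ref{Thm1} follows from Lemma \ref{sufficient}, Corollary \ref{data} and Propositions \ref{core} and \ref{noncore}.

\section{Hecke algebras of type $B$}

The algebra $H_n(q,Q)$ has the quadratic relation $(T_0-Q)(T_0+1)=0$. For $Q=-q^s$ it is isomorphic to $H_n^\Lambda(q)$ with $\Lambda=\Lambda_0+\Lambda_s$.

\begin{proof}[Proof of Theorem \ref{Thm2}]
By Lemma \ref{shape}, if $\Lambda-\beta$ is dominant then
\[
\beta=M\delta+\sum_{t=0}^{a-1}\ \sum_{x=x_0-t}^{x_1+t}\alpha_x,
\]
where $a\ge0$ and $[x_0,x_1]$ is $[0,s]$ or $[s,e]$. The reduced diagram determines $M$ and $a$, and it determines $x_1-x_0$ if $a>0$. So it determines $\beta$, unless $2s=e$. That case is $Q=1$, and then $T_0\mapsto-T_0$ exchanges the two intervals. Now apply Theorem \ref{Thm1}.
\end{proof}

We end with the wild block studied in the last section of \cite{A2}, which has $e=3$, $\Lambda=\Lambda_0+\Lambda_1$ and $\beta=\delta$. It has eight Specht modules. Its walls are $\gamma_1$, $\gamma_2$ and $\omega$, and their classes of order one have $3$, $4$ and $3$ elements. By Theorem \ref{Thm1}, the blocks of the algebras considered here which are derived equivalent to it are exactly those in its $W$-orbit and their images under diagram automorphisms. Ariki's question, whether its derived equivalence class contains a symmetric cellular algebra which is not a block algebra, is not answered by our method.

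\end{document}
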